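\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notations}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\tr}{\triangleright}
\newcommand{\ld}{\backslash}
\newcommand{\LMlt}{\mathrm{LMlt}}
\newcommand{\pr}{\mathrm{pr}}

\title{Typed plane trees, free left conjugacy closed loops\\ and free latin quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A loop is left conjugacy closed (LCC) if its left translations are stable under conjugation by one another.
We describe the free LCC loops, which solves the LCC case of a problem of Dr\'apal.
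Their elements are plane rooted trees with signed edges, and their three operations are given by explicit formulas.
We deduce that their left multiplication groups are free, that all their subloops are free,
and that the identities of LCC loops can be recognized in polynomial time.
We also construct the free left distributive quasigroups, or free latin quandles, by iterated HNN extensions.
They contain the free quandles, and their word problem is solvable.
\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 20N05; 08B20; 20E06; 20F10.

\tableofcontents

\section*{Introduction}

A quasigroup is a set $\Lambda$ with a product for which the equations $a\cdot x=b$ and $y\cdot a=b$
always have unique solutions, denoted by $a\ld b$ and $b/a$. A loop is a quasigroup with a unit.
The left translations $L_a:x\mapsto a\cdot x$ generate the left multiplication group $\LMlt(\Lambda)$.
Two classical varieties share the property that the set of left translations is stable under conjugation in this group.
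\begin{itemize}
\item The left conjugacy closed loops, or LCC loops \cite{DrapalLCC,NagyStrambach}, are the loops satisfying
\[x\cdot(y\cdot z)=((x\cdot y)/x)\cdot(x\cdot z),\qquad\mbox{that is,}\qquad L_xL_yL_x^{-1}=L_{(x\cdot y)/x}.\]
They include groups, extra loops and conjugacy closed loops.
\item The left distributive quasigroups, or latin quandles \cite{StanovskyGuide}, are the quasigroups satisfying
\[x\tr(y\tr z)=(x\tr y)\tr(x\tr z),\qquad\mbox{that is,}\qquad L_xL_yL_x^{-1}=L_{x\tr y}.\]
For example, $x\tr y=(1-c)x+cy$ defines such a product on any vector space, if $c\neq 0,1$.
\end{itemize}

Free loops have been understood since the work of Bates and Evans \cite{Bates,Evans}:
they have normal forms, and their subloops are free. Much less is known once identities are imposed.
In 2013, Dr\'apal asked for a characterization of the free objects in four varieties:
Moufang loops, Bol loops, conjugacy closed loops and LCC loops \cite{DrapalProblem}.
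On the self-distributive side, free quandles were described by Joyce \cite{Joyce} and free medial quandles
by Jedli\v{c}ka, Pilitowska and Zamojska-Dzienio \cite{JPZ}. Word problems for self-distributive structures
are surveyed in \cite{Dehornoy}. These results on self-distributivity do not involve the right division.
To our knowledge, no description of the free objects and no solution of their word problem were known,
either for LCC loops or for latin quandles.\\

This article provides both, for the two varieties. The three other cases of Dr\'apal's problem are not considered here.
The elements of the free LCC loop on a set $X$ are reduced group words with nested brackets,
or equivalently plane trees whose edges are typed by signs. For example, if $x,y,z\in X$ are distinct:
\begin{align*}
x\cdot y&=xy[xy],& x\ld 1&=x^{-1}[x^{-1}],\\
x\cdot(y\cdot z)&=xyz[xyz],& 1/x&=[x^{-1}]x^{-1},\\
(x\cdot y)\cdot z&=xy[xy]z\big[xy[xy]z\big],& (x\cdot y)/x&=xyx^{-1}.
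\end{align*}
The general rule is given in Theorem \ref{theofree}. It shows that the left multiplication group is free,
and that no triple of elements different from $1$ associates (Corollary \ref{corgroup}).
We then prove that every subloop of a free LCC loop is free (Theorem \ref{theoschreier}),
and that the word problem is solvable in polynomial time (Theorem \ref{theopoly}).

For latin quandles, the left multiplication group is no longer free: a missing quotient $b/a$ is adjoined
as the stable letter of an HNN extension. One has to check that quotients remain unique, and to decide
whether a given quotient is missing. Both points are settled by induction, after strengthening the statements.
We obtain the free latin quandles in Theorem \ref{theolatin} and solve their word problem in Theorem \ref{theoword}.
As a consequence, latin quandles satisfy no identity in $\tr$ and $\ld$ beyond those of all quandles
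(Corollary \ref{corquandle}).

The description of loops by transversals is due to Baer \cite{Baer}, and invariant transversals were studied by
Nagy and Strambach \cite{NagyStrambach}. Completing a partial structure freely goes back to Hall's free planes \cite{Hall}.
The use of free products and HNN extensions to make an action sharply transitive is an idea we borrow from
the construction of sharply $2$-transitive groups by Rips, Segev and Tent \cite{RST}.\\

The text has five sections. The first one recalls the link between LCC loops and invariant transversals.
The second one contains the construction on trees, and the third one its applications to subloops and identities.
Free latin quandles are built in the fourth section, and the last section deals with their word problem.

\begin{notation}
Group products are written by juxtaposition, and loop products with a dot. In a group, $g\tr p=gpg^{-1}$.
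Elements of a free group are identified with reduced words. A letter \emph{occurs} in a word if it or its inverse appears in it.
We use the standard facts on free groups, HNN extensions and actions on trees found in \cite{LyndonSchupp,Serre}.
Recall that a map between quasigroups which preserves the product also preserves both divisions.
\end{notation}

\section{LCC loops and invariant transversals}

\begin{defi}
An invariant triple is a family $(G,H,T)$, where $G$ is a group, $H$ is a subgroup of $G$, and $T$ is a subset of $G$
which contains $1$, is stable under conjugation, and meets every coset $gH$ in exactly one element.
This element is denoted by $\sigma(g)$. The group $G$ acts on $T$ by $g*s=\sigma(gs)$.
\end{defi}

The following facts are classical \cite{Baer,NagyStrambach}. We include their short proof.

\begin{lemma}\label{lemtriple}
Let $(G,H,T)$ be an invariant triple.
\begin{enumerate}
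\item $T$ is an LCC loop, with
\begin{align}\label{eqops}
r\cdot s&=\sigma(rs),& r\ld s&=\sigma(r^{-1}s),& s/r&=r\,\sigma(r^{-1}s)\,r^{-1}.
\end{align}
\item Let $S$ be a subloop of $T$, and let $K$ be the subgroup of $G$ generated by $S$.
Then $K*S=S$ and $\sigma(K)=S=K\cap T$. Moreover, $(K,K\cap H,S)$ is an invariant triple, whose loop is $S$.
\item Let $\Lambda$ be a loop and let $\rho:G\longrightarrow\LMlt(\Lambda)$ be a group morphism.
If $\rho(T)$ consists of left translations and $\rho(H)$ fixes $1$, then $s\mapsto\rho(s)(1)$ is a loop morphism
from $T$ to $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The element $1$ is a unit, and $L_r$ is the action of $r$. So $L_r$ is bijective, and $L_rL_sL_r^{-1}=L_{rsr^{-1}}$.
For $z\in T$, the equality $z\cdot r=s$ means that $r^{-1}zr\in r^{-1}sH$. As $T$ is stable under conjugation,
its unique solution is the one given in (\ref{eqops}).

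2. $S$ is stable under $L_s$ and $L_s^{-1}$ for any $s\in S$, hence under $K$. Since $1\in S$, we get
$\sigma(K)\subseteq S\subseteq K\cap T\subseteq\sigma(K)$. If $k\in K$, then $k^{-1}\sigma(k)\in K\cap H$,
which gives the last assertion.

3. Put $\varphi(g)=\rho(g)(1)$. Then $\varphi\circ\sigma=\varphi$, and $\rho(r)=L_{\varphi(r)}$ for any $r\in T$.
So $\varphi(r\cdot s)=\varphi(rs)=\varphi(r)\cdot\varphi(s)$.
\end{proof}

\begin{remark}\label{remconj}
In an LCC loop $\Lambda$, the map $y\mapsto(x\cdot y)/x$ is bijective. So the set of left translations is indeed stable
under conjugation by the whole group $\LMlt(\Lambda)$. The same holds in a latin quandle.
\end{remark}

\section{Structure on typed trees}

In this section and in the next one, $X$ is a nonempty set.

\subsection{Words with brackets}

We shall enlarge $X$ with new letters $[w]$, called \emph{brackets}, where $w$ is a word in earlier letters.
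A word is \emph{trimmed} if it is nonempty, reduced, and begins and ends with elements of $X^{\pm1}$.
Only trimmed words will be put in brackets. To any letter $\alpha$ we attach a word $t_\alpha$:
\begin{align*}
t_x&=x\quad\mbox{for }x\in X,& t_{[w]}&=w[w].
\end{align*}

\begin{defi}\label{deficlosed}
A trimmed word $w$ is closed if, for some letter $\alpha$ occurring in $w$, one of the following holds:
\begin{enumerate}
\item $w$ is conjugate to $t_\alpha$.
\item A cyclic permutation of $t_\alpha$ is equal to $wk$, where $k$ is a nonempty word in which only brackets occur.
\end{enumerate}
Otherwise, $w$ is open. We define an increasing sequence of alphabets by $\A_0=X$ and
\[\A_{n+1}=X\sqcup\{[w]\mid w\mbox{ is an open trimmed word on }\A_n^{\pm1}\}.\]
Their union is denoted by $\A$. The height of $\alpha\in\A$ is the least $n$ such that $\alpha\in\A_n$.
\end{defi}

The word $t_\alpha$ is cyclically reduced. Its last letter is $\alpha$, and all its other letters have a smaller height.

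\begin{defi}
$G$ is the free group on $\A$, $H$ is its subgroup generated by the brackets, and
\[T(X)=\{1\}\sqcup\{g\,t_\alpha\,g^{-1}\mid g\in G,\ \alpha\in\A\}.\]
\end{defi}

\begin{remark}
An element of $G$ can be drawn as a plane rooted tree. The children of the root correspond to the successive letters
of the word, and each edge is typed by the exponent $\pm1$ of its letter. A letter of $X$ gives a decorated leaf,
and a bracket $[w]$ gives the tree of $w$.
\end{remark}

\begin{example}\label{exwords}
Let $x,y\in X$ be distinct. The words $x$, $xyx^{-1}$ and $y[xy]x$ are closed.
The words $x^{-1}$, $xy$ and $v=x[xy]y$ are open. The word $y[v]x$ is closed,
since $y[v]x[xy]$ is a cyclic permutation of $t_{[v]}=x[xy]y[v]$.
\end{example}

\subsection{Completion of a trimmed word}

\begin{lemma}\label{lemkappa}
For any trimmed word $w\in G$, there is a unique $\kappa(w)\in H$ such that $w\kappa(w)\in T(X)$.
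It is equal to $1$ in the first case of Definition \ref{deficlosed}, to $k$ in the second case, and to $[w]$ if $w$ is open.
\end{lemma}

\begin{proof}
These values are solutions, so only uniqueness has to be proved.

\textit{First step.} Let $k\in H$ be such that $wk\in T(X)$. The word $wk$ is reduced and nonempty,
so it is conjugate to some $t_\alpha$. If $k\neq1$, then $wk$ is cyclically reduced, hence is a cyclic permutation of $t_\alpha$.
Consequently, if $\alpha$ occurs in $w$, then $w$ is closed.
If not, $\alpha$ occurs in $k$, so $k\neq 1$ and $\alpha$ is a bracket $[v]$. In the cyclic word $t_\alpha$,
both neighbours of $\alpha$ belong to $X^{\pm1}$. This forces $k=\alpha$ and $w=v$, so $w$ is open.
The lemma follows for open words.

\textit{Second step.} Let $w$ be closed, and let $wk$ and $wk'$ be conjugate to $t_\alpha$ and $t_\beta$, with $k,k'\in H$.
By the first step, $\alpha$ and $\beta$ occur in $w$. We may assume that $k\neq1$.
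Then $wk$ is a cyclic permutation of $t_\alpha$. So $\beta$ occurs in $t_\alpha$, and $\alpha$ occurs exactly once in $w$.

The letter $\alpha$ survives in the cyclic reduction of $wk'$. Indeed, nothing cancels if $k'\neq1$,
and a letter which occurs once in $w$ cannot cancel if $k'=1$. So $\alpha$ occurs in $t_\beta$.
Comparing heights, $\alpha=\beta$. As $t_\alpha$ is longer than $w$, we get $k'\neq1$.
Finally, $wk$ and $wk'$ are two cyclic permutations of $t_\alpha$ with $\alpha$ at the same place, so $k=k'$.
\end{proof}

\subsection{Freeness}

Any $g\in G\setminus H$ is uniquely written as $g=mwm'$, with $m,m'\in H$ and $w$ trimmed.

\begin{theo}\label{theofree}
$(G,H,T(X))$ is an invariant triple, with $\sigma(g)=1$ if $g\in H$, and
\begin{align}\label{eqsigma}
\sigma(mwm')=m\,w\kappa(w)\,m^{-1}.
\end{align}
With the operations (\ref{eqops}), $T(X)$ is the free LCC loop on $X$.
\end{theo}

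\begin{proof}
Each $t_\alpha$ is cyclically reduced and contains a letter of $X^{\pm1}$, so $T(X)\cap H=\{1\}$.
The elements of $mwH$ are the $mwkm^{-1}$, with $k\in H$. Such an element belongs to $T(X)$ if and only if $wk$ does.
Lemma \ref{lemkappa} then gives the first assertion.

Let $\Lambda$ be an LCC loop and let $f:X\longrightarrow\Lambda$ be a map. We extend $f$ to $T(X)$.

\textit{Existence.} We define $\rho:G\longrightarrow\LMlt(\Lambda)$ on letters, by induction on the height:
\begin{align*}
\rho(x)&=L_{f(x)},&\rho([w])&=\rho(w)^{-1}L_{\rho(w)(1)}.
\end{align*}
Each $\rho([w])$ fixes $1$, and each $\rho(t_\alpha)$ is a left translation. By Remark \ref{remconj}
and Lemma \ref{lemtriple}-3, the map $s\mapsto\rho(s)(1)$ is a loop morphism. It extends $f$.

\textit{Uniqueness.} Let $S$ be the subloop generated by $X$, and let $K$ be the subgroup generated by $S$.
If $[w]\in\A$ and $w\in K$, then $w[w]=\sigma(w)\in S$ by Lemma \ref{lemtriple}-2, so $[w]\in K$.
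By induction on the height, $K=G$. Hence $S=K\cap T(X)=T(X)$.
\end{proof}

\begin{cor}\label{corgroup}
The group $\LMlt(T(X))$ is the free group $G$, and the stabilizer of $1$ is its free factor $H$.
A nontrivial element of $G$ fixes at most one element of $T(X)$.
For $r,s,u\in T(X)$, the equality $r\cdot(s\cdot u)=(r\cdot s)\cdot u$ holds if and only if one of $r,s,u$ is $1$.
\end{cor}

\begin{proof}
As $H$ is a free factor, $gHg^{-1}\cap H=\{1\}$ for any $g\notin H$. This gives the assertion on fixed points.
As $H\neq G$, the action is faithful. Moreover, $T(X)$ generates $G$, so $\LMlt(T(X))=G$.

By induction on the height, there is a morphism $\varepsilon:G\longrightarrow\Z$ sending every $t_\alpha$ to $1$.
If $r,s\neq1$, the element $h=\sigma(rs)^{-1}rs$ of $H$ satisfies $\varepsilon(h)\geqslant1$, so its only fixed point is $1$.
The triple $(r,s,u)$ associates exactly when $h*u=u$.
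\end{proof}

\section{Subloops and identities}

\subsection{A Nielsen--Schreier theorem}

\begin{theo}\label{theoschreier}
Every subloop of a free LCC loop is a free LCC loop.
\end{theo}

\begin{proof}
Let $S$ be a subloop of $T(X)$, and let $K$ be the subgroup it generates. We use the Schreier graph $\Gamma$ of $K$.
Its vertices are the cosets $Kg$, its base vertex is $K$, and it has an edge labelled $\alpha$ from $Kg$ to $Kg\alpha$
for any $\alpha\in\A$. Its fundamental group is $K$. We write $e^-$ and $e^+$ for the origin and the end of an edge $e$.
The height of an edge is that of its label.

An edge $e$ labelled $\alpha$ is \emph{marked} if the path $c_e$ which is labelled $t_\alpha$ and ends with $e$ is closed.
The other edges of $c_e$ have a smaller height than $e$. Note that $g\,t_\alpha\,g^{-1}\in K$ if and only if
the path labelled $t_\alpha$ starting at $Kg$ is closed. As $S=K\cap T(X)$, the set $S\setminus\{1\}$ is the union of
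the conjugacy classes of $K$ represented by the closed paths $c_e$, with $e$ marked.\\

\textit{First step.} Let $\Gamma_0$ be obtained from $\Gamma$ by deleting the marked edges. We show that it is a tree.
By induction on the height, the two ends of any marked edge are connected in $\Gamma_0$, so $\Gamma_0$ is connected.
Suppose that it contains an embedded cycle, and choose an edge of this cycle. Give the weight $1$ to this edge,
and the weight $0$ to the other edges of $\Gamma_0$. By induction on the height, give integer weights to the marked edges
so that each $c_e$ has total signed weight $0$. This defines a nonzero morphism from $K$ to $\Z$ which vanishes on $S$.
As $S$ generates $K$, this is impossible.

For any vertex $v$, let $\gamma_v\in G$ be the label of the path of $\Gamma_0$ from the base vertex to $v$.
For any edge $e$ labelled $\alpha$, put $\overline{e}=\gamma_{e^-}\alpha\gamma_{e^+}^{-1}$.
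Then $\overline{e}=1$ if $e$ is not marked, and $K$ is freely generated by the $\overline{e}$, with $e$ marked.
For such an edge, we put
\[\tau_e=\gamma_{e^+}t_\alpha\gamma_{e^+}^{-1}=g_e\overline{e}\in S.\]
Here $g_e$ is a product of elements $\overline{e'}^{\,\pm1}$, with $e'$ of smaller height than $e$.
Every element of $S\setminus\{1\}$ is conjugate in $K$ to some $\tau_e$.\\

\textit{Second step.} We now define the free generators. Let $C$ be the component of the base vertex in the subgraph
formed by all the vertices and the edges labelled by brackets. Its fundamental group is $K\cap H$.
If $v$ is a vertex of $C$, then $\gamma_v\in KH$, so $y_v=\sigma(\gamma_v)$ belongs to $S$.
It only depends on the component $D$ of $v$ in $C\cap\Gamma_0$, and we also denote it by $y_D$.
For the component $D_0$ of the base vertex, $y_{D_0}=1$. We consider the family
\[Y=(y_D)_{D\neq D_0}\sqcup(\tau_e)_{e\mbox{\scriptsize\ marked, not in }C}.\]

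Let $S'$ be the subloop generated by $Y$, and let $K'$ be the subgroup generated by $S'$.
We prove that $\overline{e}\in K'$ for any marked edge $e$, by induction on the height.
We know that $g_e\in K'$, so it is enough to see that $\tau_e\in S'$. This is clear if $e$ is not in $C$.
If $e$ is in $C$, then $\overline{e}\gamma_{e^+}H=\gamma_{e^-}H$, so
\[\tau_e\cdot y_{e^+}=g_e*y_{e^-}\in S',\]
and a right division gives $\tau_e\in S'$. Therefore $K'=K$, and $S'=K'\cap T(X)=S$.\\

\textit{Last step.} Let $\Lambda$ be an LCC loop, and choose elements $f(D)$ and $f(e)$ of $\Lambda$, indexed as the family $Y$.
Put $f(D_0)=1$, and $f(v)=f(D)$ for $v\in D$. We define $\rho:K\longrightarrow\LMlt(\Lambda)$ on marked edges,
by induction on the height, by $\rho(\overline{e})=\rho(g_e)^{-1}L_{z_e}$, where
\[z_e=\begin{cases}
f(e)&\mbox{if $e$ is not in $C$},\\
\rho(g_e)(f(e^-))\,/\,f(e^+)&\mbox{if $e$ is in $C$}.
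\end{cases}\]
Then $\rho(\tau_e)=L_{z_e}$, so $\rho(S)$ consists of left translations.
For any edge $e$ of $C$, marked or not, $\rho(\overline{e})$ sends $f(e^+)$ to $f(e^-)$.
Consequently, if $m\in H$ labels a path from the base vertex to $v$, then
\[\rho(m\gamma_v^{-1})(f(v))=1.\]
Taking closed paths, we see that $\rho(K\cap H)$ fixes $1$. By Lemma \ref{lemtriple},
$\varphi(s)=\rho(s)(1)$ defines a loop morphism from $S$ to $\Lambda$.
It sends $\tau_e$ to $f(e)$ if $e$ is not in $C$. As $y_v\in\gamma_vm^{-1}(K\cap H)$, it sends $y_v$ to $f(v)$.
So $S$ is freely generated by $Y$.
\end{proof}

\subsection{The word problem}

Formulas (\ref{eqops}) and (\ref{eqsigma}) solve the word problem, but the words can be exponentially long.
We compress them, as is done for automorphisms of free groups in \cite{Schleimer}.
A \emph{composition system} is a list of definitions of words. Each word is a letter, the concatenation of two earlier words,
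or the factor of an earlier word between two positions written in binary. If the last kind of definition is not used,
this is a \emph{straight-line program}. We need two results, both proved in \cite{Schleimer}:
\begin{itemize}
\item (Hagenah) A composition system can be converted in polynomial time into a straight-line program for the same word.
\item (Plandowski) Equality of two words given by straight-line programs is decidable in polynomial time.
\end{itemize}
On a straight-line program, the length of the word, and the first and last positions of a letter from a given set,
are computed by a direct recursion. The longest common prefix of two words is found by binary search.

\begin{theo}\label{theopoly}
One can decide in polynomial time whether an identity in $\cdot$, $\ld$, $/$, $1$ holds in all LCC loops.
\end{theo}

\begin{proof}
Let $X$ contain the variables of the identity, and let $n$ be its size. We evaluate its subterms one after the other in $T(X)$.
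We keep a list of the letters met so far, each bracket being represented by a new symbol.
We also keep a composition system which defines the values already computed, the words $t_\alpha$ for the letters of the list,
and the inverses of these words.

The reduced product of $u$ and $v$ is obtained from the longest common prefix of $u^{-1}$ and $v$.
The decomposition $g=mwm'$ is obtained from the first and last positions of a letter of $X^{\pm1}$.
By (\ref{eqops}) and (\ref{eqsigma}), it remains to compute $\kappa(w)$.
The cyclic reduction $c$ of $w$ is obtained from the longest common prefix of $w$ and $w^{-1}$.
For each letter $\alpha$ of the list, we make the two following tests.
\begin{enumerate}
\item If possible, write $c=c_1\alpha c_2$ at the first position of $\alpha$, and test whether $t_\alpha=c_2c_1\alpha$.
\item If possible, write $w=w_1\alpha w_2$ at the first position of $\alpha$, and test whether $t_\alpha=w_2kw_1\alpha$
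for a nonempty word $k$ in which only brackets occur. The candidate $k$ is determined by the lengths.
\end{enumerate}
As $\alpha$ occurs once in $t_\alpha$, these are the two cases of Definition \ref{deficlosed}.
If all the tests fail, then $\kappa(w)=[w]$. We compare $w$ with the contents of the brackets of the list,
and we create a new symbol if it is not among them.

The definitions used only for the tests are discarded. So each operation adds at most one letter and a bounded number of definitions.
The system has $O(n)$ definitions, its words have length $2^{O(n)}$, and positions have $O(n)$ bits.
Every step, including the final comparison of both sides, takes polynomial time.
\end{proof}

\section{Free latin quandles}

From now on, $G$ denotes an arbitrary group and $X$ is a nonempty set, at most countable.

\subsection{Admissible pairs}

\begin{defi}
An admissible pair is a pair $(G,Q)$, where $G$ is a group and $Q$ is a generating subset stable under conjugation, such that:
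\begin{description}
\item[(A0)] There is a morphism $\varepsilon:G\longrightarrow\Z$ sending every element of $Q$ to $1$.
\item[(A1)] A nontrivial element of $G$ commutes with at most one element of $Q$.
\item[(A2)] For any $x,y,p\in Q$ and any integer $n\neq0$, if $x^n\tr p=y^n\tr p$, then $x=y$.
\end{description}
A couple $(a,b)\in Q^2$ is missing if no $x\in Q$ satisfies $x\tr a=b$. This implies that $a\neq b$.
\end{defi}

Uniqueness of quotients is the case $n=1$ of (A2). The other exponents are needed for the induction.
By (A0) and (A1), for $n\neq 0$, the equality $x^n\tr p=p$ implies $x=p$, and $x^n=y^n$ implies $x=y$.

\begin{example}\label{exfree}
Let $G_0$ be the free group on $X$, and let $Q_0$ be the set of conjugates of elements of $X$.
This is the free quandle on $X$ \cite{Joyce}. The centralizer of $p\in Q_0$ is $\langle p\rangle$.
Together with $\varepsilon$ and the uniqueness of roots, this gives (A1).
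If $x^n\tr p=y^n\tr p$, then $x^{-n}y^n$ belongs to $\langle p\rangle$ and to the kernel of $\varepsilon$, so $x=y$.
Hence $(G_0,Q_0)$ is admissible.
\end{example}

\begin{defi}
Let $(G,Q)$ be an admissible pair and let $(a,b)$ be a missing couple. The associated extension is $(G',Q')$, where
\[G'=\langle G,t\mid tat^{-1}=b\rangle,\]
and $Q'$ is the set of conjugates in $G'$ of the elements of $Q\cup\{t\}$. We put $\varepsilon(t)=1$.
\end{defi}

As $a$ and $b$ have infinite order, $G'$ is an HNN extension, and it contains $G$.

\begin{example}
Take $X=\{x,y\}$. The couple $(x,y^2\tr x)$ is missing in $Q_0$, since $y^2x^{-1}\notin Q_0$.
In the associated extension, $y^{-2}t$ commutes with $x$, and $G'\simeq\Z*\Z^2$.
\end{example}

\subsection{The tree of an extension}

We fix an extension $(G',Q')$. The Bass--Serre tree $\calT$ has vertices $gG$ and oriented edges $ge_0$, with $g\in G'$.
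The edge $e_0$ goes from $G$ to $tG$, and its stabilizer is $\langle b\rangle$.

\begin{notation}
For $v=gG$, we put $G_v=gGg^{-1}$ and $Q_v=g\tr Q$. The pair $(G_v,Q_v)$ is isomorphic to $(G,Q)$.
The \emph{label} of the edge $ge_0$ is $g\tr b$. It generates the stabilizer of this edge,
and it belongs to $Q_v$ for both ends $v$ of the edge.

An element $p\in Q'$ is \emph{elliptic} if it is conjugate to an element of $Q$; then $A(p)$ is its tree of fixed points.
It is \emph{hyperbolic} if it is conjugate to $t$; then $A(p)$ is its axis, along which it moves every edge one step forward.
\end{notation}

At the vertex $gG$, the axis of $g\tr t$ arrives by an edge labelled $g\tr a$ and leaves by an edge labelled $g\tr b$.
Replacing $g$ by $gt^i$, this describes all the vertices of the axis. In particular, consecutive edges of an axis have different labels.
The axis of $g\tr t$ contains $e_0$ if and only if $gt^i\in\langle b\rangle$ for some $i$.
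So the hyperbolic elements of $Q'$ whose axis contains $e_0$ are the
\begin{align}\label{eqaxis}
b^ktb^{-k}=ta^kb^{-k},\qquad k\in\Z.
\end{align}

\begin{lemma}\label{lemtree}
Let $p,q\in Q'$ be distinct, and let $n\neq0$.
\begin{enumerate}
\item If $p$ is elliptic, the tree fixed by $p^n$ is $A(p)$, its edges are the edges labelled $p$,
and $p\in Q_v$ for each of its vertices $v$. In particular, $Q'\cap G_v=Q_v$.
\item $A(p)\cap A(q)$ contains at most one edge, and none if $p$ and $q$ are elliptic.
\item If $p$ is hyperbolic, the centralizer of $p^n$ in $G'$ is $\langle p\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $v$ be such that $p\in Q_v$. If $p^n$ fixes an edge at $v$, it commutes with its label.
By (A1) in $G_v$, this label is $p$, so $p\in Q_{v'}$ for the other end $v'$.
As the tree fixed by $p^n$ is connected, the result follows.

2. If $p$ or $q$ is elliptic, this comes from the labels. If two axes share consecutive edges $e$ and $e'$, in this order,
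then $pe=e'=qe$. So $p^{-1}q$ is a power of the label of $e$, and it is trivial because $\varepsilon(p^{-1}q)=0$.

3. An element $g$ which commutes with $p^n$ acts on the oriented line $A(p)$ as some $p^k$.
Then $p^{-k}g$ fixes a vertex $v$ of this line, and commutes with the two distinct labels of the adjacent edges of the line.
By (A1) in $G_v$, it is trivial.
\end{proof}

\begin{defi}
Let $v$ be a vertex and let $p\in Q'$. The projection $\pr_v(p)\in Q_v$ is $p$ if $pv=v$.
Otherwise, it is the label of the first edge of the geodesic from $v$ to $pv$.
\end{defi}

Projections are equivariant:
\begin{align}\label{eqequiv}
\pr_{gv}(g\tr p)=g\tr\pr_v(p).
\end{align}
Let us call \emph{target} of $p$ any vertex of $A(p)$ if $p$ is elliptic, and the forward end of $A(p)$ if $p$ is hyperbolic.
If $\xi$ is a target of $p$ and $v\neq\xi$, then $\pr_v(p)$ is the label of the first edge from $v$ towards $\xi$.

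\begin{lemma}\label{lemgate}
Let $x\in Q'$ be elliptic and let $p\in Q'\setminus\{x\}$. There is a unique vertex $v$ of $A(x)$ such that $\pr_v(p)\neq x$.
It is denoted by $v(x,p)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a target of $p$. For $v\in A(x)$, we have $\pr_v(p)=x$ if and only if $v\neq\xi$ and the first edge
from $v$ towards $\xi$ lies in $A(x)$. The only exception is the vertex of $A(x)$ closest to $\xi$.
It exists also when $\xi$ is an end, by Lemma \ref{lemtree}-2.
\end{proof}

\subsection{Extensions are admissible}

\begin{lemma}\label{lemA1}
$(G',Q')$ satisfies \emph{(A1)}.
\end{lemma}

\begin{proof}
Let $g$ commute with two distinct elements $p,q\in Q'$. If $p$ is hyperbolic, then $g=p^n$ by Lemma \ref{lemtree}-3.
If $n\neq0$, the same lemma gives $q\in\langle p\rangle$, so $q=p$. Hence $g=1$.
If $p$ is elliptic, then $g$ fixes $v=v(p,q)$. By (\ref{eqequiv}), it commutes with the distinct elements $p$ and $\pr_v(q)$ of $Q_v$,
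so $g=1$.
\end{proof}

Let $p$ and $r$ be distinct elliptic elements. Their \emph{bridge} is the shortest path from $A(p)$ to $A(r)$.
It is a single vertex if these trees meet. We denote by $\delta(p,r)$ the number of its edges crossed forward,
minus the number of its edges crossed backward.

\begin{lemma}\label{lemtypes}
Let $p\in Q'$ be elliptic, $x\in Q'\setminus\{p\}$, $n\geqslant1$ and $r=x^n\tr p$. Then $r\neq p$, and $x$ is of one of three types.
\begin{description}
\item[I.] $x$ is elliptic. Then $\delta(p,r)=0$, the middle of the bridge is a vertex $v$, and $x\in Q_v$.
\item[II.] $x$ is hyperbolic, and $A(x)\cap A(p)$ has no edge. Then $\delta(p,r)=n$,
and the $n$ middle edges of the bridge lie in $A(x)$.
\item[III.] $x$ is hyperbolic, and $A(x)\cap A(p)$ is an edge $e$. Then $\delta(p,r)=n-1$,
and the bridge is the part of $A(x)$ between $e$ and $x^ne$.
If $n=1$, there is $g\in G'$ such that $(x,p,r)=(g\tr t,g\tr a,g\tr b)$, and the bridge is the vertex $gG$.
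\end{description}
\end{lemma}

\begin{proof}
By Lemma \ref{lemA1}, $r\neq p$. Note that $A(r)=x^nA(p)$. A path without backtracking from $A(p)$ to $A(r)$,
whose first edge is not in $A(p)$ and whose last edge is not in $A(r)$, is the bridge.
In types I and II, let $\mu$ be the shortest path from $A(p)$ to $A(x)$, and let $v$ be its end.

In type I, the last edge of $\mu$, if any, is not fixed by $x^n$, by Lemma \ref{lemtree}-1.
So the bridge is $\mu$ followed by the reverse of $x^n\mu$.
In type II, the bridge is $\mu$, followed by the $n$ edges of $A(x)$ from $v$ to $x^nv$, and then by the reverse of $x^n\mu$.
In type III, $A(x)$ meets $A(p)$ and $A(r)$ along $e$ and $x^ne$. The last assertion is the description of the axis
at the end of $e$.
\end{proof}

\begin{prop}\label{propext}
$(G',Q')$ is admissible, and $Q'\cap G=Q$.
\end{prop}

\begin{proof}
Only (A2) remains. Let $x^n\tr p=y^n\tr p=r$. Exchanging $p$ and $r$ if necessary, we assume that $n\geqslant1$.
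If $r=p$, then $x=p=y$. If $p$ is hyperbolic, then $x^{-n}y^n\in\langle p\rangle$, so $x^n=y^n$ and $x=y$.
We now assume that $p$ is elliptic and $r\neq p$, and we apply Lemma \ref{lemtypes} to $x$ and to $y$.

Suppose that their types differ. Comparing the values of $\delta(p,r)$, we get $n=1$, and the types are I and III.
So $(p,r)=(g\tr a,g\tr b)$, and the elliptic solution belongs to $g\tr Q$.
This is impossible, since $(a,b)$ is missing. Hence $x$ and $y$ have the same type.

\textit{Type I.} Both belong to $Q_v$, where $v$ is the middle of the bridge.
By (\ref{eqequiv}), $x^n\tr\pr_v(p)=y^n\tr\pr_v(p)$, so $x=y$ by (A2) in $G_v$.

\textit{Type II.} The two axes share $n$ edges. If $n\geqslant2$, then $x=y$ by Lemma \ref{lemtree}-2.
If $n=1$, we may assume, up to conjugation, that $x=t$ and that the common edge is $e_0$.
By (\ref{eqaxis}), $y=ta^kb^{-k}$ for some $k$. So $a^kb^{-k}\in G$ commutes with $p$.
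By (\ref{eqequiv}), it also commutes with the projection $p_0\in Q$ of $p$ at the vertex $G$. In other words,
\[b^{-k}\tr p_0=a^{-k}\tr p_0.\]
As $a\neq b$, (A2) in $G$ gives $k=0$, so $x=y$.

\textit{Type III.} If $n=1$, then $x=g\tr t$ and $y=g'\tr t$, where both $g$ and $g'$ send $(a,b)$ to $(p,r)$.
By Lemma \ref{lemA1}, $g=g'$. If $n\geqslant2$, both $x\tr p$ and $y\tr p$ are the label of the first edge of the bridge,
and the case $n=1$ applies.
\end{proof}

\subsection{Freeness}

\begin{defi}
A tower on $X$ is a finite or infinite sequence $(G_j,Q_j)_{j\geqslant0}$, starting with the pair of Example \ref{exfree},
in which each pair is an extension of the preceding one. We put $G_\infty=\bigcup G_j$ and $Q_\infty=\bigcup Q_j$.
The tower is complete if no couple of $Q_\infty$ is missing.
\end{defi}

By Proposition \ref{propext}, all the pairs of a tower are admissible, and so is $(G_\infty,Q_\infty)$.
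Each $Q_j$ is countable. So any finite tower can be continued into a complete one: we run through the couples
of all the $Q_j$ in a diagonal order, and we make an extension whenever the current couple is still missing.

\begin{theo}\label{theolatin}
For any complete tower on $X$, $(Q_\infty,\tr)$ is the free latin quandle on $X$.
\end{theo}

\begin{proof}
$Q_\infty$ is a quandle. Right quotients exist by completeness, and are unique by (A2).
As $Q_j\cup\{t\}$ generates $G_{j+1}$, it generates $Q_{j+1}$ under $\tr$ and $\ld$. Moreover, $t=b/a$.
Hence $X$ generates the quasigroup $Q_\infty$.

Let $\Lambda$ be a latin quandle and let $f:X\longrightarrow\Lambda$ be a map.
We define $\rho:G_j\longrightarrow\LMlt(\Lambda)$, sending $Q_j$ to left translations, by induction on $j$.
We first put $\rho(x)=L_{f(x)}$ for $x\in X$. If the next extension is associated to $(a,b)$,
with $\rho(a)=L_{a'}$ and $\rho(b)=L_{b'}$, we put $\rho(t)=L_{b'/a'}$. This respects the relation $tat^{-1}=b$.
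By Remark \ref{remconj}, $\rho(Q_{j+1})$ consists of left translations.
As $z\mapsto L_z$ is injective, the formula $\rho(p)=L_{\varphi(p)}$ defines a map $\varphi:Q_\infty\longrightarrow\Lambda$.
It preserves $\tr$ and extends $f$.
\end{proof}

\begin{cor}\label{corquandle}
\begin{enumerate}
\item The free quandle on $X$ embeds in the free latin quandle on $X$.
An identity in $\tr$ and $\ld$ holds in all latin quandles if and only if it holds in all quandles.
In particular, the identities of the product of left distributive quasigroups are those of group conjugation,
studied in \cite{StanovskyConj}.
\item If $|X|\geqslant2$, the left multiplication group of the free latin quandle is $G_\infty$,
and each of its nontrivial elements has at most one fixed point.
\end{enumerate}
\end{cor}

\begin{proof}
The first point comes from $Q_0\subseteq Q_\infty$, and the second one from (A1).
\end{proof}

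\section{The word problem for latin quandles}

We now assume that $X$ is finite, so that the groups of a finite tower are finitely presented.

\subsection{Six decision problems}

\begin{defi}
An admissible pair $(G,Q)$, with $G$ finitely generated, is effective if it is given with algorithms for the following problems.
\begin{description}
\item[(W)] Decide whether a word represents $1$ in $G$.
\item[(M)] Decide whether an element of $G$ belongs to $Q$.
\item[(O)] Given $x,p,r\in Q$ with $x\neq p$, decide whether $x^k\tr p=r$ for some $k\in\Z$.
\item[(E)] Given $x,y,p,r\in Q$ with $x\neq y$, output the set of all $k\in\Z$ such that $x^k\tr p=y^k\tr r$.
This set is required to be finite.
\item[(S)] Given $p,q,p',q'\in Q$ with $p\neq q$, decide whether $g\tr p=p'$ and $g\tr q=q'$ for some $g\in G$.
\item[(D)] Given $p,r\in Q$, decide whether $x\tr p=r$ for some $x\in Q$.
\end{description}
\end{defi}

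By (A1) and (A2), the problems (O), (S) and (D) have at most one solution.
When it exists, it can be found by enumeration.

\begin{prop}\label{propeff}
The pair $(G_0,Q_0)$ is effective. An extension $(G',Q')$ of an effective pair $(G,Q)$ is effective,
and its algorithms are obtained uniformly from those of $(G,Q)$ and from $(a,b)$.
\end{prop}

\begin{proof}
We begin with extensions.

\textit{Problem} (W). An element $g\in G$ belongs to $\langle a\rangle$ if and only if $g=a^{\varepsilon(g)}$, and similarly for $b$.
So Britton reductions can be carried out. This solves (W), and allows us to compute geodesics in $\calT$,
labels and projections. Given $p\in Q'$, we find by enumeration a way to write it as a conjugate of $t$ or of an element of $Q$.
This gives a vertex $v_p$ of $A(p)$. The vertices of Lemma \ref{lemgate} are also found by enumeration.
The algorithms of $(G,Q)$ apply to any $(G_v,Q_v)$, by conjugation.
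In what follows, it is enough to produce finitely many candidates, which are then tested with (W).

\textit{Problem} (M). Let $g\in G'$, and consider the geodesic from $G$ to $gG$.
If $g$ is an elliptic element of $Q'$, then $g\in Q_v$ for some vertex $v$ of this geodesic, which we can test.
If it is a hyperbolic element of $Q'$, its axis contains an edge $he_0$ of this geodesic.
By (\ref{eqaxis}), the element $g_0=t^{-1}h^{-1}gh$ is then equal to $a^kb^{-k}$ for some $k$.
This implies that $g_0\in G$ and $a^k\tr b=g_0\tr b$, so (O) in $G$ gives the only candidate for $k$.

\textit{Problem} (O). If $x$ is elliptic, let $v=v(x,p)$. A solution satisfies $x^k\tr\pr_v(p)=\pr_v(r)$, and we use (O) in $G_v$.
If $x$ is hyperbolic, let $\pi$ be the closest point map from $\calT$ to $A(x)$. It commutes with $x$ and does not increase distances.
By Lemma \ref{lemtree}-2:
\begin{align}\label{eqdiam}
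\mbox{for any $s\in Q'\setminus\{x\}$, the diameter of $\pi(A(s))$ is at most $1$.}
\end{align}
If $k$ is a solution, then $r\neq x$, and both $x^kv_p$ and $v_r$ lie in $A(r)$. Hence
\[|k|=d(\pi(v_p),\pi(x^kv_p))\leqslant d(v_p,v_r)+1.\]

\textit{Problem} (E). If $p=x$ and $r=y$, there is no solution. If exactly one of these equalities holds, we use (O).
Let us assume that $p\neq x$ and $r\neq y$. Let $k$ be a solution, and put $q=x^k\tr p=y^k\tr r$.

Suppose that $x$ is hyperbolic. Consider the images under $\pi$ of the five vertices
\[v_p,\qquad v_y,\qquad y^kv_y,\qquad y^kv_r,\qquad x^kv_p.\]
The second and third vertices lie in $A(y)$, the last two lie in $A(q)$, and $y,q\neq x$. By (\ref{eqdiam}),
\[|k|\leqslant d(v_p,v_y)+1+d(v_y,v_r)+1.\]
The case where $y$ is hyperbolic is symmetric.

Suppose that $x$ and $y$ are elliptic, and put $v=v(x,p)$ and $w=v(y,r)$. By (\ref{eqequiv}),
\begin{align*}
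\pr_v(q)&=x^k\tr\pr_v(p),&\pr_w(q)&=y^k\tr\pr_w(r).
\end{align*}
If $v=w$, then (E) in $G_v$ gives finitely many candidates. If $v\neq w$, let $\xi$ be a target of $q$.
Either the path from $v$ to $\xi$ starts towards $w$, or the path from $w$ to $\xi$ starts towards $v$.
So $\pr_v(q)$ is the label of the first edge of the geodesic from $v$ to $w$, or $\pr_w(q)$ is the label of its last edge.
As $\pr_v(p)\neq x$ and $\pr_w(r)\neq y$, (O) in $G_v$ and in $G_w$ gives at most two candidates.

\textit{Problem} (S). We may assume that $p'\neq q'$, and that $p$ and $p'$ are both hyperbolic or both elliptic.
In the first case, we know an element $g_0$ such that $g_0\tr p=p'$. By Lemma \ref{lemtree}-3, a solution has the form $g_0p^k$,
with $p^k\tr q=g_0^{-1}\tr q'$, and we use (O). In the second case, a solution sends $v=v(p,q)$ to $v(p',q')$.
After conjugating $p'$ and $q'$, we may assume that these two vertices are equal.
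A solution then belongs to $G_v$, and sends $(p,\pr_v(q))$ to $(p',\pr_v(q'))$.
As $\pr_v(q)\neq p$, (S) in $G_v$ gives at most one candidate.

\textit{Problem} (D). We may assume that $p\neq r$, and that $p$ and $r$ are both hyperbolic or both elliptic.
In the first case, the elements which conjugate $p$ to $r$ form a known coset $g_0\langle p\rangle$.
Exactly one of them is sent to $1$ by $\varepsilon$, and we test it with (M).
In the second case, the bridge lies on the geodesic from $v_p$ to $v_r$. We look for solutions of each type of Lemma \ref{lemtypes}.
\begin{itemize}
\item A solution of type I belongs to $Q_v$ for some vertex $v$ of this geodesic, and sends $\pr_v(p)$ to $\pr_v(r)$.
For each $v$, (D) in $G_v$ gives at most one candidate.
\item The axis of a solution of type II contains an edge of this geodesic. For each edge, we conjugate $p$ and $r$
so that it becomes $e_0$. By (\ref{eqaxis}), the solution is $ta^kb^{-k}$, with
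$b^{-k}\tr p=a^{-k}\tr(t^{-1}\tr r)$, and we use (E).
\item A solution of type III is $g\tr t$, where $g$ sends $(a,b)$ to $(p,r)$, and we use (S).
\end{itemize}

It remains to consider $(G_0,Q_0)$. Problems (W) and (M) are solved by reduction and cyclic reduction.
On the Cayley tree of $G_0$, each element of $Q_0$ is a translation of length $1$ and generates its own centralizer,
and two distinct elements have axes without a common edge. Conjugacy in $G_0$ is decidable.
So the arguments given above for hyperbolic elements solve (O), (E), (S) and (D).
\end{proof}

\subsection{Decidability of the identities}

\begin{theo}\label{theoword}
One can decide whether an identity in $\tr$, $\ld$, $/$ holds in all left distributive quasigroups.
\end{theo}

\begin{proof}
Let $X$ be the set of variables of the identity. We evaluate its subterms one after the other, while building a finite tower on $X$.
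The operations $a\tr b=aba^{-1}$ and $a\ld b=a^{-1}ba$ are computed in the current group.
To compute $b/a$, we apply (D) to $(a,b)$. If there is a solution, we take it.
If not, we pass to the associated extension and we take $t$.
By Proposition \ref{propeff}, the current pair is always effective.

The final tower can be continued into a complete one. By Theorem \ref{theolatin} and the uniqueness of quotients,
the two elements we have computed are the values of both sides in the free latin quandle on $X$.
The last group of our finite tower embeds in $G_\infty$, so we can compare them with (W).
\end{proof}

\end{document}
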